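\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=35mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{organization}{Organization}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pe}{P_{\mathrm e}}

\begin{document}

\title{A sharp converse to the union bound for linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The union bound controls the error probability of a linear code on the Gaussian channel from above in terms of its distance spectrum. We prove a lower bound in terms of the same data: the error probability does not increase if all correlations between the pairwise decision variables are replaced by $1/2$. This holds for all abelian group codes and all lattices, and it is an equality for simplex codes at every noise level. It follows that the union bound is never more than a factor $2$ in signal-to-noise ratio away from the true decoding threshold, and that this factor is optimal for binary linear codes. For lattices, we reduce from $2$ to $\sqrt2$ the gap in the theorem of Chung, Dadush, Liu and Peikert relating the smoothing parameter to the Gaussian measure of the Voronoi cell. The proof is a heat-flow monotonicity argument.
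\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Let $\mathcal C\subset\R^n$ be a code, let $x_0\in\mathcal C$, and let $g$ be a standard Gaussian vector. This paper concerns the probability
\[
\Pe(\sigma):=\PP\big(|x_0+\sigma g-x|<|\sigma g|\ \text{for some $x\in\mathcal C$}\big)
\]
that maximum-likelihood decoding fails, and its relation to the union bound
\begin{equation}\label{e:union}
\Pe(\sigma)\le U(\sigma):=\sum_{x\ne x_0}Q\Big(\frac{|x-x_0|}{2\sigma}\Big).
\end{equation}
Here $Q=1-\Phi$, and $\Phi$ and $\varphi$ are the standard normal distribution function and density. The right-hand side depends only on the \emph{distance spectrum}, that is, the multiset of the numbers $|x-x_0|$. The left-hand side also depends on all the angles between the vectors $x-x_0$.

How far can \eqref{e:union} be from the truth? For a sequence of codes, let $\sigma_{\mathrm{ML}}$ be the supremum of the $\sigma$ for which $\Pe(\sigma)\to0$, and let $\sigma_{\mathrm U}$ be the supremum of the $\sigma$ for which $U(\sigma)\to0$. It is classical that $\sigma_{\mathrm{ML}}=\sqrt2\,\sigma_{\mathrm U}$ for simplex codes; this is the gap of $3$ dB between capacity and cutoff rate at infinite bandwidth. We show that no sequence of linear codes or lattices has a larger gap. This follows from a lower bound for $\Pe$ which involves only the distance spectrum and is exact for simplex codes.

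We first describe the codes under consideration and review earlier work.

\subsection{Symmetric codes}

\begin{definition}
A \emph{symmetric code} is either a non-zero lattice in $\R^n$, or a finite set $\mathcal C\subset\R^n$ with at least two points such that any two points of $\mathcal C$ are interchanged by some distance-preserving permutation of $\mathcal C$.
\end{definition}

For such a code, $\Pe$ and the distance spectrum do not depend on $x_0$. Every non-trivial orbit of a finite abelian group of orthogonal maps is symmetric. Indeed, the orbit may be identified with an abelian group on which the distance from $u$ to $v$ is an even function of $u-v$, and then $w\mapsto u+v-w$ preserves distances and interchanges $u$ and $v$. In particular, binary linear codes, embedded in $\{\pm1\}^n$, are symmetric. So are linear codes over $\mathbb Z/q\mathbb Z$ with phase-shift keying.

\subsection{Lower bounds for the error probability}

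Shannon's sphere-packing bound \cite{Shannon} uses the size, energy and dimension of a code. If the dimension is unrestricted, the optimal bound of this kind is given by the weak simplex conjecture, recently proved in \cite{Mulgund}; see \cite{SYXI} for the cases of equality.

\begin{theorem}[Mulgund]\label{t:Mulgund}
Among codes with $M$ equally likely codewords of a given common norm, the regular simplex centred at the origin has the least average error probability, for every $\sigma>0$.
\end{theorem}

These results do not see the distance spectrum. Lower bounds which do were obtained by S\'eguin \cite{Seguin}, using de Caen's inequality \cite{deCaen}, and were refined by Cohen and Merhav \cite{CM}. We refer to \cite{BM} for related work on error exponents and to \cite{SS} for a survey. The obstacle is that the spectrum does not determine how the pairwise error events overlap. In \cite{Seguin,CM} this is handled by replacing the correlation between two decision variables with the largest value that the weights and the minimum distance allow, and this value may be close to $1$.

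\subsection{Lattices and the smoothing parameter}

For a lattice $\Lambda\subset\R^n$ of full rank, let $\mathcal V(\Lambda)$ be its Voronoi cell. Write $\rho_s(A):=\sum_{x\in A}e^{-\pi|x|^2/s^2}$, and let $\gamma_s$ be the probability measure with density $s^{-n}e^{-\pi|x|^2/s^2}$. Then $1-\gamma_s(\mathcal V(\Lambda))=\Pe(s/\sqrt{2\pi})$. The following was proved in \cite{CDLP}.

\begin{theorem}[Chung--Dadush--Liu--Peikert]\label{t:CDLP}
For every lattice $\Lambda$ of full rank and every $s>0$,
\[
\frac{\rho_s(\Lambda\setminus\{0\})}{\rho_s(\Lambda)}\le 1-\gamma_s(\mathcal V(\Lambda))\le\rho_{2s}(\Lambda\setminus\{0\}).
\]
\end{theorem}

This gives $\sigma_{\mathrm{ML}}\le2\sigma_{\mathrm U}$, a gap of $6$ dB, which is the best general comparison that we know of. The ratio $2$ between the two scales also appears as the approximation factor in the interactive proof for the smoothing parameter given in \cite{CDLP}.

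\section{Main results}\label{section:main}

\subsection{A lower bound from the distance spectrum}

\begin{theorem}\label{t:main}
For every symmetric code $\mathcal C$ and every $\sigma>0$,
\begin{equation}\label{e:main}
1-\Pe(\sigma)\le\int_{\R}\prod_{x\ne x_0}\Phi\Big(y+\frac{|x-x_0|}{\sqrt2\,\sigma}\Big)\varphi(y)\,dy.
\end{equation}
If $\mathcal C$ is finite, equality holds if and only if $\mathcal C$ is the vertex set of a regular simplex.
\end{theorem}

\begin{remark}
Both sides of \eqref{e:main} have the form $\PP(\xi_x\le|x-x_0|/2\sigma\text{ for all }x\neq x_0)$ with standard normal variables $\xi_x$. On the left their correlations are the cosines of the angles at $x_0$, and on the right all correlations equal $1/2$. Slepian's inequality \cite{Slepian} would give \eqref{e:main} if all these angles were at least $\pi/3$. For a symmetric code this happens only when every triangle is equilateral.
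\end{remark}

To state the consequence for the union bound, we also introduce its Bhattacharyya form
\[
\Theta(\sigma):=\sum_{x\ne x_0}e^{-|x-x_0|^2/8\sigma^2}.
\]

\begin{theorem}\label{t:3dB}
For every symmetric code and every $\sigma>0$,
\begin{align}
\tfrac12\big(1-e^{-U(\sigma/\sqrt2)}\big)&\le\Pe(\sigma)\le U(\sigma),\label{e:3dB}\\
\tfrac1{13}\min\big\{1,\Theta(\sigma/\sqrt2)\big\}&\le\Pe(\sigma)\le\tfrac12\Theta(\sigma).\label{e:3dBtheta}
\end{align}
Consequently, every sequence of symmetric codes satisfies
\begin{equation}\label{e:thresholds}
\sigma_{\mathrm U}\le\sigma_{\mathrm{ML}}\le\sqrt2\,\sigma_{\mathrm U}.
\end{equation}
Each inequality in \eqref{e:thresholds} is an equality, with $\sigma_{\mathrm{ML}}=1$, for a suitably scaled sequence of binary linear codes.
\end{theorem}

For a lattice we have $\Theta(s/\sqrt{2\pi})=\rho_{2s}(\Lambda\setminus\{0\})$, so \eqref{e:3dBtheta} improves the scale in Theorem \ref{t:CDLP} as follows.

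\begin{corollary}\label{c:lattice}
For every lattice $\Lambda$ of full rank and every $s>0$,
\[
\tfrac1{13}\min\big\{1,\rho_{\sqrt2s}(\Lambda\setminus\{0\})\big\}\le1-\gamma_s(\mathcal V(\Lambda))\le\tfrac12\rho_{2s}(\Lambda\setminus\{0\}).
\]
\end{corollary}

Thus the largest possible gap is determined for binary linear codes and for symmetric codes as a class. We do not claim that $\sqrt2$ is optimal within the subclass of lattices; see Section \ref{subsection:limits}.

\subsection{A Gaussian comparison theorem}

Theorem \ref{t:main} comes from a more general inequality. Let $\Omega$ be a finite set with at least two elements, and fix a base point $o\in\Omega$. A \emph{variogram} on $\Omega$ is a function of the form $\psi(v,w)=\EE(X_v-X_w)^2$, where $(X_v)_{v\in\Omega}$ is a centred Gaussian vector. It determines the joint law of the increments of $X$. Hence, for any function $a$ on $\Omega\times\Omega$, we may define
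\[
G(\psi,a):=\PP\big(X_v-X_o\le a(o,v)\ \text{for all $v\ne o$}\big).
\]
A group $\Pi$ of permutations of $\Omega$ is \emph{generously transitive} if any two points are interchanged by some element of $\Pi$. We write $\mathcal N(\Pi)$ for the set of variograms which satisfy $\psi(\tau v,\tau w)=\psi(v,w)$ for all $\tau\in\Pi$. Products, roots and inequalities of functions on $\Omega\times\Omega$ are always taken pointwise.

\begin{theorem}\label{t:comparison}
Let $\Pi$ be generously transitive and let $\psi,a,b\in\mathcal N(\Pi)$, with $b>0$ off the diagonal. If $\psi b\le a^2$, then
\[
G(\psi,a)\ge G(b,b).
\]
\end{theorem}

The hypothesis $\psi b\le a^2$ says that each single constraint on the left is at least as likely to hold as the corresponding constraint on the right. No inequality between correlations is assumed.

\begin{organization}
Section \ref{section:prelims} collects facts about variograms and orthant probabilities. The monotone quantity behind Theorem \ref{t:comparison} is treated in Section \ref{section:flow}, and Theorems \ref{t:main} and \ref{t:3dB} are deduced in Section \ref{section:proof}. Section \ref{section:further} contains further applications and discusses the limits of the results.
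\end{organization}

\section{Preliminaries}\label{section:prelims}

\subsection{Variograms}

The variograms on $\Omega$ are exactly the functions $\|p_v-p_w\|^2$, where the $p_v$ are points of a Hilbert space. They form a convex cone. The function $\delta(v,w):=\mathbf 1_{v\ne w}$ is the variogram of $Z/\sqrt2$, where the $Z_v$ are independent standard normal variables. The covariance matrix of $(X_v-X_o)_{v\ne o}$ is
\[
C_\psi(v,w):=\tfrac12\big(\psi(o,v)+\psi(o,w)-\psi(v,w)\big),
\]
which is linear in $\psi$. We call $\psi$ \emph{non-degenerate} if $C_\psi$ is positive definite. This holds for $\delta$, and it is preserved by adding any variogram.

The next fact is due to Schoenberg \cite{Schoenberg}.

\begin{lemma}\label{l:sqrt}
If $\psi$ is a variogram, then so is $\sqrt\psi$.
\end{lemma}

\begin{proof}
We have
\[
\sqrt{2/\pi}\,\sqrt{\psi(v,w)}=\EE|X_v-X_w|=\EE\int_\R(\mathbf 1_{X_v>r}-\mathbf 1_{X_w>r})^2\,dr,
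\]
which is the squared distance between the elements $\mathbf 1_{X_v>r}-\mathbf 1_{0>r}$ and $\mathbf 1_{X_w>r}-\mathbf 1_{0>r}$ of $L^2(\PP\otimes dr)$.
\end{proof}

\begin{lemma}\label{l:continuity}
Suppose that $\psi_j\to\psi$ are variograms, that $a_j\to a$, and that $a(o,v)>0$ for all $v\ne o$. Then $G(\psi_j,a_j)\to G(\psi,a)$.
\end{lemma}

\begin{proof}
The corresponding vectors $(X_v-X_o-a_j(o,v))_{v\neq o}$ converge in law. The limit gives no mass to the boundary of the negative orthant, because a centred Gaussian variable, degenerate or not, has no atom at a positive number.
\end{proof}

\subsection{Orthant probabilities}

Let $Y$ be a centred Gaussian vector with positive definite covariance $C$, and set $F(C,y):=\PP(Y_v\le y_v\text{ for all }v)$. This function is smooth in $(C,y)$. We write $\partial_v$ for $\partial/\partial y_v$. The Gaussian density satisfies the heat equation, and integrating it over an orthant gives
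\begin{equation}\label{e:heat}
\frac{d}{ds}\Big|_{s=0}F(C+sH,y)=\frac12\sum_{v,w}H(v,w)\,\partial_v\partial_wF(C,y)
\end{equation}
for symmetric $H$. This is the identity used by Plackett \cite{Plackett} and Slepian \cite{Slepian}.

For fixed $v$, put $\lambda_w:=C(w,v)/C(v,v)$. The residuals $R_w:=Y_w-\lambda_wY_v$, $w\ne v$, form a non-degenerate Gaussian vector independent of $Y_v$. Therefore
\begin{equation}\label{e:facet}
\partial_vF(C,y)=\frac{e^{-y_v^2/2C(v,v)}}{\sqrt{2\pi C(v,v)}}\;\PP\big(R_w\le y_w-\lambda_wy_v\ \text{for all $w\ne v$}\big).
\end{equation}

\subsection{A reflection lemma}

We use Pr\'ekopa's theorem \cite{Prekopa} that marginals of log-concave functions are log-concave. In particular, $y\mapsto F(C,y)$ is log-concave. The following consequence is a form of Anderson's inequality \cite{Anderson} for a group of symmetries, as in Mudholkar \cite{Mudholkar}.

\begin{lemma}\label{l:reflection}
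Let $(R_w)_{w\in J}$ be a non-degenerate centred Gaussian vector, and let $\tau$ be a permutation of $J$ such that $(R_{\tau w})_{w\in J}$ has the same law as $R$. Let $z,h\in\R^J$ satisfy $z_{\tau w}=z_w$ and $h_{\tau w}=-h_w$. Then the function
\[
\Gamma(r):=\PP\big(R_w\le z_w+rh_w\ \text{for all $w\in J$}\big)
\]
satisfies $\Gamma'(1)\le0$. The inequality is strict if $h\ne0$.
\end{lemma}

\begin{proof}
Relabelling the constraints by $\tau$ shows that $\Gamma$ is even. It is also positive and log-concave, so it is non-increasing on $[0,\infty)$.

Suppose that $\Gamma'(1)=0$. Then $\Gamma$ attains its maximum at $\pm1$, and so is constant on $[-1,1]$. If $K$ is the covariance of $R$, then
\[
\Gamma(r)=e^{-r^2\langle h,K^{-1}h\rangle/2}\,\EE\big[e^{-r\langle K^{-1}h,R\rangle}\mathbf 1_{R\le z}\big].
\]
Thus $\Gamma$ is real analytic, and hence constant on $\R$. If $h\ne0$, then $h$ has a negative entry and $\Gamma(r)\to0$ as $r\to\infty$, which is a contradiction.
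\end{proof}

\section{Monotonicity under heat flow}\label{section:flow}

Throughout this section $\Pi$ is generously transitive. Given $\psi,a,b\in\mathcal N(\Pi)$ and $s\ge0$, we define
\[
\psi_s:=\psi+2sa+s^2b,\qquad a_s:=a+sb,\qquad\mathfrak G(s):=G(\psi_s,a_s).
\]
Both $\psi_s$ and $a_s$ belong to $\mathcal N(\Pi)$, and
\begin{equation}\label{e:flow}
\frac{d}{ds}\psi_s=2a_s,\qquad\frac{d}{ds}a_s=b,\qquad a_s^2-\psi_sb=a^2-\psi b.
\end{equation}
So the variogram of the noise added at each time is proportional to the current thresholds. This choice is what allows Lemma \ref{l:reflection} to be applied on every facet of the orthant.

\begin{theorem}\label{t:monotone}
Suppose that $\psi b\le a^2$. Then $\mathfrak G'(s)\le0$ at every $s\ge0$ for which $\psi_s$ is non-degenerate. If moreover $\psi=\delta$ and $a$ is not a multiple of $\delta$, then $\mathfrak G'(0)<0$.
\end{theorem}

\begin{proof}
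By \eqref{e:flow}, the triple $(\psi_s,a_s,b)$ satisfies the same hypothesis and generates the same flow with shifted time. It therefore suffices to treat $s=0$, with $\psi$ non-degenerate. Write $\psi_v,a_v,b_v$ for the values at $(o,v)$. By \eqref{e:heat},
\begin{equation}\label{e:derivative}
\mathfrak G'(0)=\sum_{v\ne o}\Big(b_v\,\partial_vF+\sum_{w\ne o}C_a(w,v)\,\partial_w\partial_vF\Big),
\end{equation}
where the derivatives of $F$ are evaluated at $(C_\psi,(a_w)_{w\ne o})$. We show that each term of the outer sum is non-positive.

Fix $v\ne o$, let $J:=\Omega\setminus\{o,v\}$, and choose $\tau\in\Pi$ which interchanges $o$ and $v$. Then $\tau$ permutes $J$, and for every $k\in\mathcal N(\Pi)$,
\begin{equation}\label{e:swap}
k(o,\tau w)=k(v,w),\qquad k(v,\tau w)=k(o,w).
\end{equation}
Let $X$ have variogram $\psi$, and apply \eqref{e:facet} to $Y_w=X_w-X_o$. For $w\in J$ we find
\[
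\lambda_w=\frac12+\mu_w,\qquad\mu_w:=\frac{\psi(o,w)-\psi(v,w)}{2\psi_v},
\]
and
\[
R_w=X_w-\frac{X_o+X_v}2-\mu_w(X_v-X_o).
\]
By \eqref{e:swap}, $\mu_{\tau w}=-\mu_w$. Hence replacing $(X_u)_{u\in\Omega}$ by $(X_{\tau u})_{u\in\Omega}$ in the last formula turns $R_w$ into $R_{\tau w}$. These two vectors have the same variogram, and $R$ depends only on increments. Thus $(R_{\tau w})_{w\in J}$ has the same law as $R$.

The inner sum in \eqref{e:derivative} is the derivative at $r=0$ of $\partial_vF(C_\psi,y(r))$, where
\[
y_w(r):=a_w+rC_a(w,v).
\]
We have $y_v(r)=(1+r)a_v$. For $w\in J$ we have
\[
y_w(r)-\lambda_wy_v(r)=z_w+(1+r)h_w,
\]
where
\begin{align*}
z_w&:=a_w-C_a(w,v)=\tfrac12\big(a(o,w)+a(v,w)-a_v\big),\\
h_w&:=C_a(w,v)-\lambda_wa_v=\tfrac12\big(a(o,w)-a(v,w)\big)-a_v\mu_w.
\end{align*}
By \eqref{e:swap}, $z_{\tau w}=z_w$ and $h_{\tau w}=-h_w$. Let $\Gamma$ be the function in Lemma \ref{l:reflection}, with $\Gamma\equiv1$ if $J$ is empty. Then \eqref{e:facet} reads
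\[
\partial_vF(C_\psi,y(r))=\frac{e^{-(1+r)^2a_v^2/2\psi_v}}{\sqrt{2\pi\psi_v}}\,\Gamma(1+r).
\]
Differentiating at $r=0$, we see that the term indexed by $v$ in \eqref{e:derivative} equals
\begin{equation}\label{e:term}
\frac{e^{-a_v^2/2\psi_v}}{\sqrt{2\pi\psi_v}}\bigg[\Big(b_v-\frac{a_v^2}{\psi_v}\Big)\Gamma(1)+\Gamma'(1)\bigg].
\end{equation}
This is non-positive by the hypothesis and Lemma \ref{l:reflection}.

Finally, suppose that $\psi=\delta$ and $\mathfrak G'(0)=0$. Then $\mu_w=0$, and \eqref{e:term} and Lemma \ref{l:reflection} force $h=0$ for every $v$. So $a(o,w)=a(v,w)$ whenever $o,v,w$ are distinct. Exchanging the roles of $v$ and $w$ gives $a(o,w)=a(v,w)=a(o,v)$, and hence $a$ is a multiple of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comparison}]
By scaling and Lemma \ref{l:continuity},
\begin{equation}\label{e:infinity}
\mathfrak G(s)=G(s^{-2}\psi_s,s^{-1}a_s)\longrightarrow G(b,b)\qquad(s\to\infty).
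\end{equation}
Suppose first that $a$ is non-degenerate. Then $\psi_s$ is non-degenerate for every $s>0$, so $\mathfrak G$ is non-increasing on $(0,\infty)$. Also $a(o,v)>0$ for $v\ne o$, so Lemma \ref{l:continuity} gives $\mathfrak G(s)\to G(\psi,a)$ as $s\to0$. This proves the theorem in this case.

In general, $a+\varepsilon\delta$ is non-degenerate for $\varepsilon>0$, and $\psi b\le(a+\varepsilon\delta)^2$. Hence $G(\psi,a+\varepsilon\delta)\ge G(b,b)$. As $\varepsilon\downarrow0$, the events on the left decrease to the event defining $G(\psi,a)$.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:3dB}}\label{section:proof}

We prove Theorem \ref{t:main} first for finite codes, and then obtain lattices as limits of finite codes lying on large tori.

\subsection{Finite codes}

Take $\Omega=\mathcal C$ and $o=x_0$, and let $\Pi$ be the group of distance-preserving permutations of $\mathcal C$. Set
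\[
\psi:=\delta,\qquad a(x,x'):=\frac{|x-x'|}{2\sigma},\qquad b:=a^2.
\]
Then $b$ is the variogram of $X_x=\langle g,x\rangle/2\sigma$, and $a$ is a variogram by Lemma \ref{l:sqrt}. All three functions lie in $\mathcal N(\Pi)$, and $\psi b=a^2$.

The inequality $|x_0+\sigma g-x|\ge|\sigma g|$ is equivalent to $X_x-X_{x_0}\le b(x_0,x)$. Hence $G(b,b)=1-\Pe(\sigma)$. On the other hand,
\[
G(\delta,a)=\PP\Big(Z_x\le Z_{x_0}+\frac{|x-x_0|}{\sqrt2\,\sigma}\ \text{for all $x\ne x_0$}\Big),
\]
and conditioning on $Z_{x_0}$ shows that this is the right-hand side of \eqref{e:main}. So \eqref{e:main} follows from Theorem \ref{t:comparison}.

If $\mathcal C$ is a regular simplex, then $a=t\delta$ for some $t>0$, and $G(b,b)=G(t^2\delta,t^2\delta)=G(\delta,a)$. Otherwise $a$ is not a multiple of $\delta$. In that case Theorem \ref{t:monotone} shows that $\mathfrak G$ is non-increasing on $[0,\infty)$ with $\mathfrak G'(0)<0$, and the inequality is strict by \eqref{e:infinity}.

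\subsection{Lattices}

Let $\mathcal C=\Lambda$ and $x_0=0$. We may assume that $\Lambda$ has full rank, since the component of $g$ orthogonal to $\Lambda$ plays no role. Fix a basis $\xi_1,\dots,\xi_n$ of the dual lattice $\Lambda^*$.

The convex cone generated by the forms $\langle\xi,\cdot\rangle^2$, $\xi\in\Lambda^*$, is dense in the cone of positive semi-definite forms. It therefore contains every positive definite form. Applying this to $|v|^2-\varepsilon\sum_i\langle\xi_i,v\rangle^2$ with $\varepsilon$ small, we obtain a finite set $\Xi\subset\Lambda^*$ containing $\xi_1,\dots,\xi_n$, and numbers $c_\xi>0$, such that
\[
|v|^2=\sum_{\xi\in\Xi}c_\xi\langle\xi,v\rangle^2\qquad(v\in\R^n).
\]
For an integer $N\ge2$ and $v\in\Lambda$, put
\[
x_N(v):=\Big(\frac{N\sqrt{c_\xi}}{2\pi}\,e^{2\pi i\langle\xi,v\rangle/N}\Big)_{\xi\in\Xi}\in\mathbb C^\Xi.
\]
These points form an orbit of $\Lambda/N\Lambda$, and hence a finite symmetric code $\mathcal C_N$. It is indexed bijectively by
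\[
\Lambda_N:=\{v\in\Lambda:-N/2<\langle\xi_i,v\rangle\le N/2\ \text{for all $i$}\}.
\]
We have $|x_N(v)-x_N(w)|=d_N(v-w)$, where
\[
d_N(v)^2=\sum_{\xi\in\Xi}c_\xi\frac{N^2}{\pi^2}\sin^2\frac{\pi\langle\xi,v\rangle}N.
\]
Thus $d_N(v)\to|v|$ for each $v$. Keeping only the terms $\xi_1,\dots,\xi_n$, and using $|\sin\pi u|\ge2|u|$ for $|u|\le1/2$, we also get $d_N(v)\ge\kappa|v|$ on $\Lambda_N$, with $\kappa>0$ independent of $N$.

Let $S\subset\Lambda\setminus\{0\}$ be finite and non-empty, and take $N$ so large that $S\subset\Lambda_N$. Let $p_N(S)$ be the probability that, when $x_N(0)$ is sent, no $x_N(v)$ with $v\in S$ is closer to the received point. We apply the union bound to the remaining codewords, and then \eqref{e:main} to $\mathcal C_N$. This gives
\[
p_N(S)-\sum_{v\in\Lambda\setminus(S\cup\{0\})}Q\Big(\frac{\kappa|v|}{2\sigma}\Big)\le\int_\R\prod_{v\in S}\Phi\Big(y+\frac{d_N(v)}{\sqrt2\,\sigma}\Big)\varphi(y)\,dy.
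\]
By Lemma \ref{l:continuity} on the set $S\cup\{0\}$, $p_N(S)$ converges to the corresponding probability for $\Lambda$, which is at least $1-\Pe(\sigma)$. Let $N\to\infty$, and then let $S$ increase to $\Lambda\setminus\{0\}$. The sum on the left tends to zero, and \eqref{e:main} follows by dominated convergence. This completes the proof of Theorem \ref{t:main}.\qed

\subsection{Comparison with the union bound}

\begin{proof}[Proof of Theorem \ref{t:3dB}]
The upper bounds follow from \eqref{e:union} and $Q(r)\le\frac12e^{-r^2/2}$ for $r\ge0$.

For the lower bounds, write $r_x:=|x-x_0|/(\sqrt2\sigma)$, so that
\[
U(\sigma/\sqrt2)=\sum_{x\ne x_0}Q(r_x),\qquad\Theta(\sigma/\sqrt2)=\sum_{x\ne x_0}e^{-r_x^2/2}.
\]
Let $u\ge0$. Since $\Phi\le e^{-Q}$, the product in \eqref{e:main} is at most $\exp(-\sum_xQ(r_x-u))$ when $y\le-u$. It is at most $1$ for all $y$. Hence
\begin{equation}\label{e:u}
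\Pe(\sigma)\ge Q(u)\Big(1-\exp\Big(-\sum_{x\ne x_0}Q(r_x-u)\Big)\Big).
\end{equation}
Taking $u=0$ gives \eqref{e:3dB}, and \eqref{e:thresholds} follows at once. Next,
\[
Q(r-1)\ge\int_{-1}^1\varphi(r+z)\,dz=e^{-r^2/2}\int_{-1}^1\cosh(rz)\varphi(z)\,dz\ge0.68\,e^{-r^2/2}.
\]
Taking $u=1$ in \eqref{e:u}, and using the concavity of $1-e^{-t}$, we get
\[
\Pe(\sigma)\ge Q(1)(1-e^{-0.68})\min\{1,\Theta(\sigma/\sqrt2)\}.
\]
Since $Q(1)(1-e^{-0.68})>0.158\cdot0.49>1/13$, this proves \eqref{e:3dBtheta}.

It remains to give the examples. The binary simplex code is linear and has $M=2^m$ equidistant codewords. Scale it so that their common distance is $2\sqrt{\log M}$. Then
\[
\Pe(\sigma)=\PP\Big(\max_{2\le j\le M}Z_j>Z_1+\frac{\sqrt{2\log M}}\sigma\Big),\qquad U(\sigma)=(M-1)\,Q\Big(\frac{\sqrt{\log M}}\sigma\Big).
\]
Since $\max_jZ_j/\sqrt{2\log M}\to1$ in probability, we have $\sigma_{\mathrm{ML}}=1$. Since $\log Q(r)\sim-r^2/2$, we have $\sigma_{\mathrm U}=1/\sqrt2$.

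For the other inequality, take the full cube, scaled to have side $\sqrt{8\log n}$. Then
\[
\Pe(\sigma)=1-\Phi\big(\sqrt{2\log n}/\sigma\big)^n,\qquad\Theta(\sigma)=(1+n^{-1/\sigma^2})^n-1.
\]
The first quantity tends to $1$ for $\sigma>1$, and the second tends to $0$ for $\sigma<1$. Hence $\sigma_{\mathrm U}=\sigma_{\mathrm{ML}}=1$.
\end{proof}

\section{Further applications and remarks}\label{section:further}

\subsection{The simplex bound with mean distance}

\begin{corollary}\label{c:mean}
Let $\mathcal C$ be a finite symmetric code with $M$ codewords, and let $\overline d$ be the mean distance between distinct codewords. For every $\sigma>0$, the error probability of $\mathcal C$ is at least that of the regular simplex with $M$ vertices and edge length $\overline d$.
\end{corollary}

\begin{proof}
Since $\log\Phi$ is concave, the product in \eqref{e:main} is at most $\Phi(y+\overline d/(\sqrt2\sigma))^{M-1}$. Now use the case of equality in Theorem \ref{t:main}.
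\end{proof}

If all codewords have norm $R$, then $\overline d^{\,2}$ is at most the mean squared distance, which is at most $2MR^2/(M-1)$. The last quantity is the squared edge length of the simplex in Theorem \ref{t:Mulgund}. So Corollary \ref{c:mean} strengthens that theorem for symmetric codes.

\subsection{Weight enumerators and other channels}

Let $\mathcal C\subset\{\pm1\}^n$ be a binary linear code with $A_w$ words of weight $w$. Such a word is at distance $2\sqrt w$ from the zero word, so \eqref{e:3dBtheta} gives the following.

\begin{corollary}
If $\Pe(\sigma)<1/13$, then $\sum_{w\ge1}A_we^{-w/\sigma^2}\le13\,\Pe(\sigma)$.
\end{corollary}

On a binary-input memoryless channel with Bhattacharyya parameter $z$, the error probability is at most $\sum_{w\ge1}A_wz^w$. For the Gaussian channel this parameter is $z_\sigma=e^{-1/2\sigma^2}$. Thus a linear code with error probability $\varepsilon$ on the Gaussian channel has error probability at most $13\varepsilon$ on every such channel with $z\le z_\sigma^2$. Results of this type starting from the erasure channel are due to H\k{a}z{\l}a, Samorodnitsky and Sberlo \cite{HSS}.

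\subsection{The smoothing parameter}

The smoothing parameter $\eta_\varepsilon(\Lambda^*)$ is the least $t>0$ such that $\rho_{1/t}(\Lambda\setminus\{0\})\le\varepsilon$.

\begin{corollary}\label{c:smoothing}
Let $0<\varepsilon<1$, $\theta:=1+\log13/\log(1/\varepsilon)$ and $s:=1/(2\sqrt\theta)$.

(1) If $\eta_\varepsilon(\Lambda^*)\le1$, then $1-\gamma_s(\mathcal V(\Lambda))\le\varepsilon/26$.

(2) If $\eta_\varepsilon(\Lambda^*)>\sqrt{2\theta}$, then $1-\gamma_s(\mathcal V(\Lambda))\ge\varepsilon/13$.
\end{corollary}

\begin{proof}
In the first case, $\rho_{2s}(\Lambda\setminus\{0\})\le\rho_1(\Lambda\setminus\{0\})^\theta\le\varepsilon^\theta=\varepsilon/13$. In the second case, $\sqrt2s=1/\sqrt{2\theta}$, so $\rho_{\sqrt2s}(\Lambda\setminus\{0\})>\varepsilon$. Both claims now follow from Corollary \ref{c:lattice}.
\end{proof}

In the Gaussian Goldreich--Goldwasser protocol of \cite{CDLP}, the prover must recover a sample of $\gamma_s$ from its class modulo $\Lambda$, and the best possible success probability is $\gamma_s(\mathcal V(\Lambda))$. By Corollary \ref{c:smoothing}, $O(1/\varepsilon)$ independent repetitions separate the two cases. For inverse polynomial $\varepsilon$, this protocol therefore achieves the approximation factor $\sqrt2+o(1)$, where the analysis in \cite{CDLP} gives $2+o(1)$.

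\subsection{Comparisons with a control}

In Theorem \ref{t:comparison} one may also put the independent variables on the other side. Taking $a=t\sqrt\psi$ and $b=t^2\delta$ gives the following.

\begin{corollary}
Let $\Pi$ be generously transitive on a set of $k$ points, and let $X$ be a centred Gaussian vector with variogram $\psi\in\mathcal N(\Pi)$. Then, for every $t>0$,
\[
\PP\big(X_v-X_o\le t\sqrt{\psi(o,v)}\ \text{for all $v$}\big)\ge\int_\R\Phi(y+\sqrt2\,t)^{k-1}\varphi(y)\,dy.
\]
\end{corollary}

In statistical terms, Dunnett's one-sided critical values for a balanced layout \cite{Dunnett} are conservative for all such covariances, and in particular for all circulant ones. The analogous statement for all pairwise differences is Tukey's conjecture, proved by Hayter \cite{Hayter} for independent means. Our argument does not settle that conjecture for correlated means.

\subsection{Limits of the results}\label{subsection:limits}

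\begin{remarks}
(1) Without symmetry, \eqref{e:main} is false even after summing both sides over $x_0$. Let $M-1$ codewords tend to a common point at distance $d$ from the last codeword, and take $\sigma=1$. The sum of the left-hand sides tends to
\[
2\Phi(d/2)=1+\frac d{\sqrt{2\pi}}+O(d^2).
\]
Put $m_M:=\EE\max_{j\le M}Z_j=M(M-1)\int\varphi^2\Phi^{M-2}$. The sum of the right-hand sides tends to
\[
1+\frac{\sqrt2\,m_M}{M}\,d+O(d^2).
\]
Since $m_M\le\sqrt{2\log M}$, the second quantity is smaller when $M$ is large and $d$ is small. Codes of a similar shape underlie Steiner's counterexample to the strong simplex conjecture \cite{Steiner}. We do not know whether \eqref{e:main} holds for every geometrically uniform code in the sense of Forney \cite{Forney}, where the symmetry group is only assumed to be transitive.

(2) The scale $\sqrt2s$ in Corollary \ref{c:lattice} cannot be replaced by $cs$ with $c>\sqrt e$. Indeed, by Poltyrev's theorem \cite{Poltyrev}, for each $s<1/\sqrt e$ there are lattices $\Lambda_n\subset\R^n$ of covolume $1$ with $\gamma_s(\mathcal V(\Lambda_n))\to1$, while Poisson summation gives $\rho_{cs}(\Lambda_n)\ge(cs)^n$. The optimal scale for lattices thus lies between $\sqrt2$ and $\sqrt e$, and we leave its value open.
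\end{remarks}

\end{document}
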